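\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Herm}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tay}{Tay}

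\title{Asymptotic efficiency of tests for\\ high-dimensional quantum statistical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fixed dimension, a smooth hypothesis about a quantum state can be tested optimally by locating the state roughly and then measuring a symmetric logarithmic derivative on each remaining copy. We determine how fast the dimension $d$ may grow with the number $n$ of copies if the same power is to remain attainable. For functionals with derivatives bounded in the trace norm and $d=n^a$, the critical exponent is $a=1$. For every $a<1$, every sufficiently smooth functional has a test that attains the optimal local power uniformly over all states, without any assumption on rank or spectrum. For $a>1/2$ the model then has more parameters than there are copies, and the state cannot be estimated consistently. For $a>1$, even quadratic functionals cannot always be tested at the parametric rate.

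If the measurements are unentangled, the critical exponent drops to $1/3$. Thus entangled measurements, which bring no gain for this problem in fixed dimension, are necessary in high dimension. For $s$ times differentiable functions of a Euclidean family of observables we also find the exact threshold $a=1-1/s$. We apply the results to spectral and eigenvector functionals.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The state of a $d$-dimensional quantum system has $d^2-1$ real parameters, and $d$ grows exponentially with the number of constituents. The quantity of interest is often a single number, such as an energy, a purity or an overlap of the leading eigenvector. One would like to test a hypothesis about this number as efficiently as if the remaining parameters were few.

Karmakar, Lahiry and Yamagata \cite{KLY} recently found the optimal local power for such hypotheses in fixed $\mathcal D$-invariant models. They left open what happens when the dimension grows, a regime in which local asymptotic normality is no longer available. We answer this question for the model consisting of all states.

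\subsection{Inference on functionals of quantum states}

Let $f$ be a real function of the state $\rho$, with gradient $\nabla f(\rho)$, and consider
\begin{equation}\label{eq:hyp}
H_0: f(\rho)\le0,\qquad H_1:f(\rho)>0 .
\end{equation}
In the full model, the efficient symmetric logarithmic derivative (SLD) is the centered gradient, and the efficient variance is
\begin{equation}\label{eq:V}
V_f(\rho):=\Var_\rho\bigl(\nabla f(\rho)\bigr);
\end{equation}
see \cite{TAD}. For fixed $d$, the optimal worst-case power at level $\alpha$ against local alternatives with $f(\rho)\ge t/\sqrt n$ is $1-\Phi(z_\alpha-t/\sqrt{V_f})$. It is attained by a two-stage Wald test in which every measurement acts on one copy \cite{KLY}. The bound rests on quantum local asymptotic normality \cite{GJ,KG,FY}, and the test on a consistent preliminary estimate of the state.

Such an estimate is expensive when $d$ is large. Reconstruction in trace norm takes of order $d^2$ copies \cite{HHJWY,OW}, and of order $d^3$ if the copies are measured one at a time \cite{CHLLS}. Particular properties can be tested with fewer copies \cite{OWspec}, and entangled measurements are known to reduce the sample size for several such tasks \cite{BCL,CCHL}. Polynomial functionals have unbiased estimators in the form of quantum $U$-statistics \cite{GB}. We know of no earlier result that identifies the dimensions in which general smooth functionals can be tested efficiently.

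\subsection{Efficiency in high-dimensional classical statistics}

The corresponding classical question goes back to Ibragimov, Nemirovski and Khasminskii \cite{INK,Nem}. It was developed for Gaussian shift and covariance models by Koltchinskii and Zhilova \cite{KZ,Kol}. If the effective dimension is $n^a$, then all $s$ times differentiable functionals can be estimated efficiently when $s>1/(1-a)$, and this fails below that threshold. One way to attain it is to expand the functional around a preliminary estimate and to estimate the Taylor polynomial without bias \cite{KL}.

That method needs an estimate that is consistent in the norm in which smoothness is measured. For quantum states the natural norm is the trace norm, since it is dual to the norm of observables. No consistent estimate exists in this norm once $d\ge\sqrt n$. Our main result shows that efficient testing remains possible far beyond this point.

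\subsection{Our contributions}

Let $d=n^a$. Our results are the following.

\begin{enumerate}
\item The fixed-dimensional power bound remains valid in every dimension and at every state, including singular states and states with repeated eigenvalues (Theorem~\ref{thm:bound}). This provides the notion of optimality.

\item For every $a<1$, the bound is attained for all functionals with sufficiently many derivatives bounded in the trace norm (Theorem~\ref{thm:main}). This is the main result. The attainment is uniform over all states and all such functionals. The range of $a$ cannot be enlarged (Theorem~\ref{thm:lower}).

\item With separable measurements, the bound is attained for $a<1/3$ (Theorem~\ref{thm:single}). For $a>1/3$ there is a quadratic functional that no separable measurement can test at the rate $n^{-1/2}$ (Theorem~\ref{thm:lower}).

\item For $s$ times differentiable functions of a Euclidean family of observables, the exact threshold is $a=1-1/s$. This class contains the functionals that are smooth in the Hilbert--Schmidt or operator norm. The effective dimension is therefore $d$, although there are $d^2-1$ parameters.
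\end{enumerate}

The critical values of $a$ compare as follows.
\begin{center}
\begin{tabular}{l|cc}
 & consistent tomography (known) & efficient testing (this paper)\\ \hline
all measurements & $1/2$ & $1$\\
single-copy measurements & $1/3$ & $1/3$
\end{tabular}
\end{center}

The main new step replaces a Taylor expansion by an iterated interpolation. A state is an average of random low-rank states, and the derivatives of a smooth functional can be recovered from their values at these. The derivatives of $f$ are therefore represented by roughly $e^{d}$ observables, whereas all observables would require $e^{d^2}$. We find a state that agrees with $\rho$ on this smaller family, subtract the Taylor polynomial at that state, and repeat with the remainder. Each repetition gains a fixed power of $n$, even though the states found need not approach $\rho$.

\subsection{Organization of the paper}

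Section~\ref{sec:prelim} defines the measurements and the smoothness classes. Section~\ref{sec:bound} states the power bound. Section~\ref{sec:eff} constructs the efficient tests, and Section~\ref{sec:lower} gives the matching impossibility results. Section~\ref{sec:app} contains applications and Section~\ref{sec:disc} the remaining questions. All proofs are in the appendices.

\subsection{Notation}

We write $\Herm_d$ for the Hermitian $d\times d$ matrices and $\cS_d$ for the states. The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and $|\cdot|$ is the Euclidean norm. For a $j$-linear form $A$ on $\Herm_d$, put
\[
\|A\|:=\sup\{|A[X_1,\dots,X_j]|:\|X_i\|_1\le1\}.
\]
It suffices to take pure states $X_i$ in this supremum. Inside square brackets, $X^j$ denotes $j$ repetitions of $X$. The $j$th derivative of $g$ is $D^jg$, and $\Tay^k_\sigma g$ is its Taylor polynomial of degree $k$ at $\sigma$. For a finite set $\cY$ of observables, $\|X\|_\cY:=\max_{Y\in\cY}|\Tr YX|$.

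The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Logarithms are natural. Constants $C,c>0$ may depend on the exponent $a$ and on orders of differentiation, but never on $n$, $d$, $f$ or $\rho$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measurements and tests}

A measurement on $n$ copies is a positive operator-valued measure (POVM) on $(\C^d)^{\otimes n}$. A test is an operator $0\le T\le I$ on this space, with power $\pi_T(\rho)=\Tr\rho^{\otimes n}T$.

A measurement is \emph{separable} if it is obtained by classical processing from a POVM of the form
\begin{equation}\label{eq:sep}
\bigotimes_{j=1}^n|v_j(\omega)\rangle\langle v_j(\omega)|\;\nu(d\omega),
\end{equation}
with unit vectors $v_j(\omega)\in\C^d$. This covers every procedure that measures one copy at a time and chooses each measurement from the earlier outcomes. Separable measurements on disjoint groups of copies, chosen adaptively, again form a separable measurement.

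\subsection{Smooth functionals}

\begin{definition}
Let $s\ge2$ be an integer. The class $\cF_{d,s}$ consists of the real $C^s$ functions $f$ on a neighborhood of $\cS_d$ in $\Herm_d$ such that
\[
\|D^jf(\rho)\|\le1\qquad(1\le j\le s,\ \rho\in\cS_d).
\]
The \emph{Euclidean subclass} $\cE_{d,s}$ consists of the functions $f=\phi\circ x$ of the following form. The map $x:\Herm_d\to\R^M$ is linear, $M$ is arbitrary, and $|x(X)|\le\|X\|_1$. The derivatives of $\phi$ of orders $1,\dots,s$ have Euclidean multilinear norm at most one on $x(\cS_d)$.
\end{definition}

The gradient is defined by $Df(\rho)[X]=\Tr\nabla f(\rho)X$. Thus $\|\nabla f(\rho)\|_\infty\le1$ and $V_f(\rho)\le1$. Both classes are closed under adding constants, so the threshold $0$ in \eqref{eq:hyp} is no restriction. Choosing $x$ to be the identity shows that $\cE_{d,s}$ contains every functional whose derivatives are bounded by one in the Hilbert--Schmidt norm.

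\section{The power bound in growing dimension}\label{sec:bound}

Fix a level $\alpha\in(0,1/2)$. The next theorem extends the bound of \cite{KLY} for the full model to arbitrary sequences of dimensions. Its proof averages over a nuisance rotation, as in the quantum Hunt--Stein argument of \cite{KH,KLY}, but does not pass to a limit experiment.

\begin{theorem}\label{thm:bound}
Let $d_n$ be arbitrary. Let $f_n\in\cF_{d_n,2}$ and $\rho_n\in\cS_{d_n}$ satisfy $f_n(\rho_n)=0$ and $V_{f_n}(\rho_n)\to V>0$. If the tests $T_n$ satisfy $\limsup_n\sup_{f_n(\rho)\le0}\pi_{T_n}(\rho)\le\alpha$, then for every $t>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\ \inf\Bigl\{\pi_{T_n}(\rho):\|\rho-\rho_n\|_1\le\frac K{\sqrt n},\ f_n(\rho)\ge\frac t{\sqrt n}\Bigr\}\le1-\Phi\Bigl(z_\alpha-\frac t{\sqrt V}\Bigr).
\]
\end{theorem}

\begin{definition}\label{def:eff}
Classes $\cG_n\subset\cF_{d_n,2}$ \emph{admit efficient tests} if for every $\alpha\in(0,1/2)$ there are tests $T_{n,f}$, $f\in\cG_n$, with the following properties. Take any $f_n\in\cG_n$ and $\rho_n\in\cS_{d_n}$, along any subsequence, and write $\pi_n$ for the power of $T_{n,f_n}$ at $\rho_n$.
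\begin{enumerate}[label=(E\arabic*)]
\item If $f_n(\rho_n)\le0$, then $\limsup\pi_n\le\alpha$.
\item If $\sqrt n f_n(\rho_n)\to t\in[-\infty,\infty]$ and $V_{f_n}(\rho_n)\to V$, with $(t,V)\ne(0,0)$, then
\[
\pi_n\to1-\Phi(z_\alpha-t/\sqrt V).
\]
Here $t/0=\pm\infty$ according to the sign of $t$.
\end{enumerate}
\end{definition}

Property (E1) controls the size over the entire null hypothesis. Since $V_f$ is Lipschitz in the trace norm, (E2) gives equality in Theorem~\ref{thm:bound} at every reference state simultaneously. The tests do not depend on the reference state.

\section{Efficient testing in high-dimensional models}\label{sec:eff}

\subsection{Attainment of the bound}

\begin{theorem}\label{thm:main}
Let $0<a<1$ and $d_n\le n^a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s\ge350\,(1-a)^{-2}$, then $\cF_{d_n,s}$ admits efficient tests.
\item If $s>(1-a)^{-1}$, then $\cE_{d_n,s}$ admits efficient tests.
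\end{enumerate}
In both cases, all but $o(n)$ of the copies are measured individually.
\end{theorem}

\begin{theorem}\label{thm:single}
Let $0<a<1/3$, $d_n\le n^a$ and $s>(1-3a)^{-1}$. Then $\cF_{d_n,s}$ admits efficient tests in which every copy is measured individually.
\end{theorem}

The tests have three stages. The first finds a polynomial that approximates $f$ at the true state, together with an estimate of the gradient. The second measures this estimated gradient on most of the copies. The third estimates the rest of the polynomial. The following definition records what the first stage must deliver.

\begin{definition}\label{def:pilot}
A \emph{polynomial pilot} for $\cG_n$ is a measurement on $o(n)$ copies, depending on $f$, that returns an observable $\widehat Y$ and a polynomial $p$ on $\Herm_{d_n}$ of bounded degree. For some $\delta>0$, the following must hold with probability $1-o(1)$, uniformly in $f\in\cG_n$ and $\rho$:
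\begin{enumerate}[label=(P\arabic*)]
\item $\|D^jp\|\le C$ on $\cS_{d_n}$ for all $j\ge1$;
\item $|p(\rho)-f(\rho)|\le n^{-1/2-\delta}$;
\item $\|\widehat Y-\nabla f(\rho)\|_\infty+\|\widehat Y-\nabla p(\rho)\|_\infty\le n^{-\delta}$.
\end{enumerate}
\end{definition}

\subsection{Preliminary localization}

We cannot locate the state in trace norm. We can locate it in weaker seminorms.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\cY=-\cY$ be a finite set of observables of norm at most one. For all positive integers $N,R$, there is a measurement on $NR$ copies, with outcome $\sigma\in\cS_d$, such that for every $\rho$,
\[
\E\|\rho-\sigma\|_\cY\le\sqrt{\frac{2\log|\cY|}N}+\sqrt{\frac{2\log d}R}.
\]
\item Let $x:\Herm_d\to\R^M$ be linear with $|x(X)|\le\|X\|_1$. There is a measurement on $N$ copies, with outcome $\sigma\in\cS_d$, such that $\E|x(\rho-\sigma)|^2\le5d/N$ for every $\rho$.
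\end{enumerate}
\end{lemma}

Part (a) is a form of shadow tomography \cite{Aar}. We will use it with $\log|\cY|$ slightly larger than $d$, so a bound quadratic in $\log|\cY|$, such as that of \cite{BO}, would again cost $d^2$ copies. The proof combines online learning of states \cite{ACHKN} with Lieb's triple matrix inequality, used as in the recovery bounds of \cite{SBT}. Recovery measurements were applied to shadow tomography in \cite{JHL}. Part (b) uses the near-optimality of the square-root measurement \cite{BK}; see \cite{MLMW,ABR} for quadratic loss.

\subsection{Polynomial approximation without a consistent estimate}\label{sec:poly}

Let $\tau$ be a state. Draw $\xi_1,\dots,\xi_m$ independently from its rank-one eigenprojections, with probabilities equal to the eigenvalues, and put
\begin{equation}\label{eq:sample}
S:=\frac1m\sum_{i=1}^m\xi_i,\qquad Z:=S-\tau .
\end{equation}
This sampling, in the spirit of Maurey's empirical method \cite{Pis}, occurs only in the analysis. In general $\|Z\|_1$ is not small. Nevertheless, Taylor remainders behave as if it were of order $m^{-1/2}$.

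\begin{lemma}\label{lem:sample}
Let $G$ be a $C^{3k}$ map from $\cS_d$ to a real Hilbert space. Suppose that its derivatives of orders $k,\dots,3k$ have norm at most $B$, with the trace norm on the arguments. Then, for every $u\in[0,1]$,
\[
\E\bigl\|D^kG(\tau+uZ)[Z^k]\bigr\|^2\le C_kB^2m^{-k}.
\]
\end{lemma}

\begin{remark}
If the states are diagonal in a known basis, then $S$ with $m=n$ is the empirical distribution and can be observed. Lemma~\ref{lem:sample} with $k=2$ shows that $f(S)$ is then asymptotically linear, with remainder $O_{\mathbb P}(1/n)$, for every $f\in\cF_{d,6}$ and every $d$. The restrictions on the dimension in this paper are therefore due entirely to noncommutativity.
\end{remark}

Fix $a\in(0,1)$ and $d\le n^a$. For the rest of this subsection put
\begin{equation}\label{eq:par}
L:=\Bigl\lceil\frac6{1-a}\Bigr\rceil,\qquad k:=3L,\qquad s:=7L^2,\qquad \eta:=n^{-1/L},\qquad m:=\lceil n^{1/L}\rceil .
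\end{equation}
A state of rank at most $m$ is $FF^*$ for a $d\times m$ matrix with $\|F\|_2=1$, and $\|FF^*-F'F'^*\|_1\le2\|F-F'\|_2$. Hence these states have a $1/n$-net $\cN$ in trace norm with $|\cN|\le(1+4n)^{2dm}$.

For a $C^s$ function $g$, define the observable $Y_g(S;X_1,\dots,X_j)$ by
\[
\Tr\bigl[Y_g(S;X_1,\dots,X_j)\,\Delta\bigr]=D^{j+1}g(S)[\Delta,X_1,\dots,X_j].
\]
Let $\cY(g)$ consist of $\pm I$ and of $\pm Y/\|Y\|_\infty$ for all nonzero such $Y$ with $0\le j\le s-2$ and $S,X_1,\dots,X_j\in\cN$. Then
\begin{equation}\label{eq:entropy}
\log|\cY(g)|\le Cdm\log n .
\end{equation}
The next lemma shows that this family controls the derivatives of $g$ at every state, whatever its rank. The bound is relative to the size of the derivatives at that same state, which is what makes iteration possible.

\begin{lemma}\label{lem:key}
Suppose that $\|D^ig\|\le B$ on $\cS_d$ for $1\le i\le s$. Let $\|\Delta\|_1\le2$ and $\|\Delta\|_{\cY(g)}\le2\eta$. Then, for every $\tau\in\cS_d$ and $0\le j\le s-4k$,
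\[
\bigl\|D^{j+1}g(\tau)[\Delta,\,\cdot\,]\bigr\|\le C\eta\max_{j<i\le j+2k}\|D^ig(\tau)\|+\frac{CB}n .
\]
\end{lemma}

We now define the pilot. Put $k_l:=1+2k(L-l)$ for $0\le l\le L$, and $g_0:=f$. For $l=1,\dots,L$, carry out the following two steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:local}(a) to fresh copies, with
\[
\cY_l:=\cY(g_0)\cup\dots\cup\cY(g_{l-1}),\qquad N:=\lceil n^{a+3/L}\log^3n\rceil,\qquad R:=\lceil n^{2/L}\log^3n\rceil .
\]
Call the outcome $\sigma_l$.
\item Set $g_l:=g_{l-1}-\Tay^{k_l}_{\sigma_l}g_{l-1}$.
\end{enumerate}
Finally, return $p:=f-g_L$ and $\widehat Y:=\nabla f(\sigma_1)$. The function $p$ is a sum of $L$ Taylor polynomials of decreasing degrees.

\begin{prop}\label{prop:pilot}
This procedure is a polynomial pilot for $\cF_{d_n,s}$. More precisely, $|p(\rho)-f(\rho)|\le C/n$ with probability $1-O(1/\log n)$.
\end{prop}

\subsection{The corrected Wald test}\label{sec:wald}

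A polynomial with bounded derivatives can be estimated without bias. Part (a) below uses a quantum $U$-statistic \cite{GB}, and part (b) uses classical shadows \cite{HKP}.

\begin{lemma}\label{lem:U}
Let $q$ be a polynomial on $\Herm_d$ of degree at most $K$, with $\|D^jq\|\le B$ on $\cS_d$ for $j\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\le N$, a measurement on $KN$ copies gives an unbiased estimator $\widehat q$ of $q(\rho)$ with
\[
\Var\widehat q\le C_K\Bigl(\frac{\|\nabla q(\rho)\|_\infty^2}N+\frac{B^2d}{N^2}\Bigr).
\]
\item If $d^2\le N$, individual measurements on $KN$ copies give an unbiased estimator $\widehat q$ of $q(\rho)$ and an estimator $\widehat Y$ with
\[
\Var\widehat q\le C_K\Bigl(\frac{\|\nabla q(\rho)\|_2^2}N+\frac{B^2d^3}{N^2}\Bigr),\qquad \E\|\widehat Y-\nabla q(\rho)\|_2^2\le\frac{C_KB^2d^3}N .
\]
\end{enumerate}
\end{lemma}

Given a polynomial pilot, put $q(X):=p(X)-\Tr\widehat YX$. Estimate $q(\rho)$ by Lemma~\ref{lem:U}, with $N=\lfloor n/\log n\rfloor$ and fresh copies. Measure $\widehat Y$ on each of the $n-o(n)$ remaining copies, and let $\bar y$ and $\widehat V$ be the sample mean and variance of the outcomes. Set $\widehat f:=\bar y+\widehat q$, and reject $H_0$ when
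\begin{equation}\label{eq:test}
\sqrt n\,\widehat f>z_\alpha\sqrt{\widehat V}+\frac1{\log n}.
\end{equation}
The last term protects the level at states where $V_f$ vanishes. If $p$ is the first-order Taylor polynomial at a preliminary estimate, then $q$ is constant and $\widehat f$ is the one-step estimator of \cite{KLY}.

\begin{prop}\label{prop:wald}
Suppose that $\cG_n$ has a polynomial pilot and that $d_n\le n^a$. The tests \eqref{eq:test} are efficient in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $a<1$, and $\widehat q$ is taken from Lemma~\ref{lem:U}\textup{(a)};
\item $a<1/3$, the pilot also satisfies $\|\widehat Y-\nabla p(\rho)\|_2\le n^{-\delta}$ with probability $1-o(1)$, and $\widehat q$ is taken from Lemma~\ref{lem:U}\textup{(b)}.
\end{enumerate}
\end{prop}

\section{Limits of efficient testing}\label{sec:lower}

Let $\varepsilon_n(f)$ be the infimum of the $\varepsilon>0$ for which some test has power at most $1/5$ on $\{f\le0\}$ and at least $4/5$ on $\{f\ge\varepsilon\}$. Define $\varepsilon_n^{\rm sep}(f)$ in the same way with separable tests. Since $V_f\le1$, the existence of efficient tests for $\cG_n$ implies
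\[
\sup_{f\in\cG_n}\varepsilon_n(f)=O(n^{-1/2}),
\]
and likewise for separable tests. Above the thresholds, even this rate is lost.

\begin{theorem}\label{thm:lower}
Let $d\ge4$, and let $n$ exceed an absolute constant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $s$ there is $f\in\cE_{d,s}$ with $\varepsilon_n(f)\ge c_s\min\{1,d/n\}^{s/2}$.
\item There is a quadratic $f\in\bigcap_s\cE_{d,s}$ with $\varepsilon_n(f)\ge c\min\{1,\sqrt d/n\}$.
\item There is a quadratic $f\in\bigcap_s\cE_{d,s}$ with
\[
\varepsilon_n^{\rm sep}(f)\ge c\,\frac{\min\{d,\sqrt n\}^{3/2}}{n\log^2n}.
\]
\end{enumerate}
The functionals can be chosen so that $V_f\ge c$ at all the states used to prove these bounds.
\end{theorem}

Together with Theorems~\ref{thm:main} and~\ref{thm:single}, this determines the critical exponents.

\begin{corollary}\label{cor:main}
Let $a>0$ and $d_n=\lfloor n^a\rfloor$.
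\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cF_{d_n,s}$ admits efficient tests for some finite $s$ if and only if $a<1$.
\item $\cF_{d_n,s}$ admits efficient separable tests for some $s$ if $a<1/3$, and for no $s$ if $a>1/3$.
\item $\cE_{d_n,s}$ admits efficient tests if $a<1-1/s$, and does not if $a>1-1/s$.
\end{enumerate}
\end{corollary}

Thus, for $1/3<a<1$, entangled measurements on a vanishing fraction of the copies suffice for efficiency, and they cannot be dispensed with.

All three lower bounds use one family of observables. Its existence is a case of the theorem of Figiel, Lindenstrauss and Milman \cite{FLM} on Euclidean sections.

\begin{lemma}\label{lem:T}
For $d\ge2$ there are traceless $T_0,\dots,T_d\in\Herm_d$ such that $\Tr T_bT_{b'}=d\,\delta_{bb'}$ and $\|\sum_bx_bT_b\|_\infty\le20|x|$ for all $x\in\R^{d+1}$.
\end{lemma}

\section{Application to spectral and eigenvector functionals}\label{sec:app}

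Multiplying $f$ by a positive constant does not change \eqref{eq:hyp}. It therefore suffices to bound the derivatives independently of $d$.

\begin{example}[Spectral functionals]\label{ex:spec}
Let $g(x)=\int e^{i\xi x}\nu(d\xi)$ be real, with $\int(1+|\xi|)^s|\nu|(d\xi)\le1$. Every smooth function on $[0,1]$ is a multiple of the restriction of such a $g$. By Duhamel's formula, the $j$th derivative of $\rho\mapsto e^{i\xi\rho}$ is $(i\xi)^j$ times an average of products of unitaries and $X_1,\dots,X_j$. Its trace norm is at most $|\xi|^j\prod_i\|X_i\|_1$. Hence
\begin{equation}\label{eq:Og}
f(\rho)=\Tr\bigl[O\,g(\rho)\bigr]
\end{equation}
belongs to $\cF_{d,s}$ for every observable with $\|O\|_\infty\le1$. If $O=I$ and $\rho$ has eigenvalues $\lambda_i$, then
\[
V_f(\rho)=\sum_i\lambda_ig'(\lambda_i)^2-\Bigl(\sum_i\lambda_ig'(\lambda_i)\Bigr)^2 .
\]
This is the weak Schur sampling variance obtained in \cite{KLY} for a fixed, simple and positive spectrum. By Theorems~\ref{thm:bound} and~\ref{thm:main}, it governs the optimal power for arbitrary multiplicities and rank, whenever $d\le n^a$ with $a<1$.
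\end{example}

\begin{example}[The leading eigenvector]
Fix $0<\lambda_-<\lambda_+<1$, and consider states with one eigenvalue above $\lambda_+$ and all others below $\lambda_-$. Let $u$ be the leading eigenvector, and take $g$ smooth, equal to $0$ below $\lambda_-$ and to $1$ above $\lambda_+$. Then \eqref{eq:Og} equals $\langle u|O|u\rangle$. Hypotheses about this expectation can therefore be tested efficiently for every $a<1$, with no further information about the other $d-1$ eigenvalues or their eigenvectors.
\end{example}

\begin{example}[Many incompatible observables]
Let $O_1,\dots,O_M$ have norm at most one, let $w_i>0$, and put
\[
f(\rho)=\log\sum_{i=1}^Mw_i\exp(\Tr O_i\rho).
\]
The derivative $D^jf(\rho)[X_1,\dots,X_j]$ is the joint cumulant of the variables $i\mapsto\Tr O_iX_l$, $1\le l\le j$, under a probability distribution on $\{1,\dots,M\}$. It is bounded by $C_j\prod_l\|X_l\|_1$. Theorem~\ref{thm:main}(i) applies regardless of the number of observables and of their commutation relations.
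\end{example}

\section{Discussion}\label{sec:disc}

The optimal local power of fixed-dimensional theory can be attained for smooth functionals up to dimension $n^{1-o(1)}$, far beyond the range in which the state can be reconstructed. With single-copy measurements, efficient testing and tomography break down at the same exponent, $1/3$.

Some questions remain. For the full class $\cF_{d,s}$ we have found the critical exponent but not the least smoothness needed at a given $a<1$. It lies between $(1-a)^{-1}$ and about $350(1-a)^{-2}$, and only in the Euclidean subclass have we shown that the lower value is correct. We have not settled the boundary cases $a=1/3$ for separable tests and $a=1-1/s$ for $\cE_{d,s}$. The measurements of Lemma~\ref{lem:local} come from a minimax theorem, and we make no claim that they can be implemented in polynomial time. Finally, the von Neumann entropy and the trace distance do not have dimension-free derivative bounds, so they fall outside our classes.

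\appendix

\section{Proofs of the main theorems}

\subsection{The power bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $Y$ be $\nabla f_n(\rho_n)$ centered at $\rho_n$, so that $\|Y\|_\infty\le2$. For $w=b+iv\in\C$, let $\rho_{n,w}$ be the state proportional to $e^{wY/(2\sqrt n)}\rho_ne^{\bar wY/(2\sqrt n)}$. Uniformly for bounded $w$,
\[
\Bigl\|\rho_{n,w}-\rho_n-\frac{wY\rho_n+\bar w\rho_nY}{2\sqrt n}\Bigr\|_1=O(1/n),\qquad
f_n(\rho_{n,w})=\frac{bV+o(1)}{\sqrt n}.
\]
Fix $b_0<0$ and $b_1>t/V$. For bounded $v$ and large $n$, the state $\rho_{n,b_0+iv}$ lies in the null hypothesis. The state $\rho_{n,b_1+iv}$ lies in the set in the theorem when $K$ is large enough.

Let $S=n^{-1/2}\sum_jY^{[j]}$, where $Y^{[j]}$ acts on the $j$th copy, and let $P_b$ be the law of $S$ under $\rho_{n,b}^{\otimes n}$. Then $P_b$ converges weakly to $N(bV,V)$. Moreover,
\[
\rho_{n,b+iv}^{\otimes n}=e^{ivS/2}h(S)\rho_n^{\otimes n}h(S)e^{-ivS/2},\qquad h(x)^2=\frac{dP_b}{dP_0}(x)\propto e^{bx}.
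\]

Fix $\epsilon>0$, and let $\mu$ be the Fej\'er probability measure with $\int e^{ivx/2}\mu(dv)=(1-|x|/\epsilon)_+$. This is the probability that two points at distance $|x|$ lie in the same cell of a uniformly shifted grid of width $\epsilon$. Hence
\[
\int e^{-ivS/2}T_ne^{ivS/2}\mu(dv)=\E_{\rm grid}\sum_J\Pi_JT_n\Pi_J,
\]
where $J$ runs over the cells and $\Pi_J$ is the spectral projection of $S$ for $J$.

For a given grid, let $\tilde h$ equal $(P_b(J)/P_0(J))^{1/2}$ on $J$. Then $|h/\tilde h-1|\le e^{|b|\epsilon/2}-1$. Replacing $h$ by $\tilde h$ therefore changes $h(S)\rho_n^{\otimes n}h(S)$ by at most $2(e^{|b|\epsilon/2}-1)$ in trace norm. After the replacement, the expectation of $\sum_J\Pi_JT_n\Pi_J$ is $\sum_JP_b(J)\varphi(J)$, where
\[
\varphi(J)=\Tr(\rho_n^{\otimes n}\Pi_JT_n\Pi_J)/P_0(J)\in[0,1].
\]
Averaging over grids, we obtain a function $\varphi_n:\R\to[0,1]$, independent of $b$, with
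\[
\Bigl|\int\pi_{T_n}(\rho_{n,b+iv})\mu(dv)-\int\varphi_n\,dP_b\Bigr|\le2(e^{|b|\epsilon/2}-1).
\]

Fatou's lemma gives $\limsup_n\int\varphi_n\,dP_{b_0}\le\alpha'$, where $\alpha'=\alpha+O(\epsilon)$. The most powerful test of $P_{b_0}$ against $P_{b_1}$ rejects for large values of $S$. Thus
\[
\limsup_n\int\pi_{T_n}(\rho_{n,b_1+iv})\mu(dv)\le1-\Phi\bigl(z_{\alpha'}-(b_1-b_0)\sqrt V\bigr)+O(\epsilon).
\]
The infimum of the power over $|v|\le K'$ is at most this integral divided by $\mu([-K',K'])$. Let $K'\to\infty$, then $\epsilon\to0$, and finally $b_0\to0$ and $b_1\to t/V$.
\end{proof}

\subsection{The efficient tests}

\begin{proof}[Proof of Proposition~\ref{prop:pilot}]
Since $a\le1-6/L$, the procedure uses $LNR\le Cn^{1-1/L}\log^6n=o(n)$ copies. By \eqref{eq:entropy} and Lemma~\ref{lem:local}(a), the conditional mean of $\|\rho-\sigma_l\|_{\cY_l}$ given the earlier outcomes is at most $C\eta/\log n$. Hence the event
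\begin{equation}\label{eq:good}
\|\rho-\sigma_l\|_{\cY_l}\le\eta\qquad(1\le l\le L)
\end{equation}
has probability $1-O(1/\log n)$. We work on this event.

The trace-norm diameter of $\cS_d$ is at most $2$. If the derivatives of $g$ of orders $1,\dots,s$ are bounded by $B$ on $\cS_d$, then those of any Taylor polynomial of $g$ at a state are bounded by $e^2B$. Thus the derivatives of all the $g_l$ of orders $1,\dots,s$ are bounded by $C$, and (P1) holds. Also $L\ge7$, so that
\[
k_0\le k_1+4k=6L^2+6L+1\le s .
\]
Lemma~\ref{lem:key} can therefore be applied to each $g_l$ with any $j\le k_1$.

Define the convex sets $\cK_0:=\cS_d$ and
\[
\cK_l:=\{\tau\in\cS_d:\|\tau-\sigma_i\|_{\cY_i}\le2\eta\text{ for }1\le i\le l\}.
\]
The families $\cY_l$ increase with $l$. Hence \eqref{eq:good} gives $\rho\in\cK_L$ and $\sigma_l\in\cK_{l-1}$. We claim that
\begin{equation}\label{eq:ind}
\|D^jg_l(\tau)\|\le C\eta^l\qquad(\tau\in\cK_l,\ 1\le j\le k_l),
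\end{equation}
and that the same bound holds for $j=0$ when $l\ge1$.

For $l=0$ this follows from $f\in\cF_{d,s}$. Let $l\ge1$, $\tau\in\cK_l$ and $\Delta=\tau-\sigma_l$. For $0\le j\le k_l$, Taylor's formula gives
\[
D^jg_l(\tau)=\int_0^1\frac{(1-u)^{k_l-j}}{(k_l-j)!}\,D^{k_l+1}g_{l-1}(\sigma_l+u\Delta)[\Delta^{k_l+1-j},\,\cdot\,]\,du .
\]
At least one argument equals $\Delta$, and $\|\Delta\|_{\cY(g_{l-1})}\le2\eta$. Apply Lemma~\ref{lem:key} to $g_{l-1}$, with $k_l$ in place of $j$, and bound any further factors $\Delta$ by $\|\Delta\|_1\le2$. This yields
\[
\|D^jg_l(\tau)\|\le C\eta\sup_{0\le u\le1}\ \max_{k_l<i\le k_l+2k}\|D^ig_{l-1}(\sigma_l+u\Delta)\|+\frac Cn .
\]
The segment from $\sigma_l$ to $\tau$ lies in $\cK_{l-1}$, and $k_l+2k=k_{l-1}$. By induction, the right side is at most $C\eta^l+C/n$. Since $\eta^l\ge\eta^L=1/n$, the claim follows.

Take $l=L$ and $\tau=\rho$ in \eqref{eq:ind}. As $k_L=1$ and $g_L=f-p$, we obtain
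\[
|f(\rho)-p(\rho)|+\|\nabla f(\rho)-\nabla p(\rho)\|_\infty\le C/n .
\]
Finally, apply Lemma~\ref{lem:key} to $f$ with $j=1$ and $\Delta=\rho-\sigma_1$, and integrate along the segment from $\sigma_1$ to $\rho$. This gives $\|\nabla f(\rho)-\nabla f(\sigma_1)\|_\infty\le C\eta$. Hence (P2) and (P3) hold with $\delta=1/(2L)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wald}]
Condition on a pilot outcome for which the assumed bounds hold. Then $\|\widehat Y\|_\infty\le2$, the derivatives of $q$ are bounded, and $\nabla q(\rho)=\nabla p(\rho)-\widehat Y$. Lemma~\ref{lem:U} gives
\[
n\Var\widehat q\le C\Bigl(n^{-2\delta}\log n+\frac{d^\kappa\log^2n}n\Bigr),
\]
with $\kappa=1$ in case (a) and $\kappa=3$ in case (b). In both cases the right side is at most a negative power of $n$. By (P2) and Chebyshev's inequality, there is $\delta'>0$ such that, with conditional probability $1-o(1)$,
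\begin{equation}\label{eq:exp}
\bigl|\sqrt n\,(\widehat f-f(\rho))-\sqrt n\,(\bar y-\Tr\widehat Y\rho)\bigr|\le n^{-\delta'}.
\end{equation}

The variable $\bar y$ is the mean of $n-o(n)$ bounded i.i.d.\ variables with mean $\Tr\widehat Y\rho$ and variance $v:=\Var_\rho(\widehat Y)$. By (P3), $v=V_f(\rho)+O(n^{-\delta})$. Also $\widehat V=v+O_{\mathbb P}(n^{-1/2})$. Property (E2) now follows from the central limit theorem if $V>0$, and from Chebyshev's inequality if $V=0$.

For (E1), let $f(\rho)\le0$. On the event \eqref{eq:exp} and for large $n$, rejection implies
\[
\sqrt n\,(\bar y-\Tr\widehat Y\rho)>z_\alpha\sqrt{\widehat V}+\frac1{2\log n}.
\]
If $v\ge\log^{-4}n$, then $\widehat V/v\to1$ in probability, and the Berry--Esseen theorem bounds the probability of this inequality by $\alpha+o(1)$. If $v<\log^{-4}n$, Chebyshev's inequality bounds it by $C\log^{-2}n$, because $z_\alpha>0$. All the estimates are uniform in $f$ and $\rho$.
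\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), note that $L\le7/(1-a)$ in \eqref{eq:par}, so $7L^2\le350(1-a)^{-2}$. Apply Propositions~\ref{prop:pilot} and~\ref{prop:wald}(a).

For (ii), let $f=\phi\circ x$, and obtain $\sigma$ from Lemma~\ref{lem:local}(b) with $N=\lfloor n/\log n\rfloor$. With probability $1-o(1)$,
\[
r:=|x(\rho-\sigma)|\le n^{-(1-a)/2}\log n .
\]
Put $p:=\Tay_\sigma^{s-1}f$ and $\widehat Y:=\nabla f(\sigma)$. Then (P1) holds, and Taylor's formula for $\phi$ gives
\[
|f(\rho)-p(\rho)|\le r^s,\qquad\|\nabla f(\rho)-\nabla p(\rho)\|_\infty\le r^{s-1},\qquad\|\nabla f(\rho)-\widehat Y\|_\infty\le r .
\]
Since $s(1-a)>1$, this is a polynomial pilot, and Proposition~\ref{prop:wald}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $N=\lfloor n/\log n\rfloor$. The estimator $\widehat\rho$ of \eqref{eq:shadow} below satisfies $\E\|\widehat\rho-\rho\|_2^2\le3d^2/N$. Let $\sigma$ be its Hilbert--Schmidt projection onto $\cS_d$. Then $\E\|\sigma-\rho\|_1^2\le3d^3/N$, so with probability $1-o(1)$,
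\[
r:=\|\sigma-\rho\|_1\le n^{-(1-3a)/2}\log n .
\]
The polynomial $p:=\Tay^{s-1}_\sigma f$ satisfies (P1), $|f(\rho)-p(\rho)|\le r^s$ and $\|\nabla f(\rho)-\nabla p(\rho)\|_\infty\le r^{s-1}$.

On fresh copies, apply Lemma~\ref{lem:U}(b) to $p$. This gives $\widehat Y$ with $\E\|\widehat Y-\nabla p(\rho)\|_2^2\le Cd^3/N$. Since $s(1-3a)>1$, the hypotheses of Proposition~\ref{prop:wald}(b) hold. Every measurement in the resulting test acts on one copy.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $T_0,\dots,T_d$ from Lemma~\ref{lem:T}, and put $\theta(X):=(\Tr T_bX)_{b=1}^d$. By duality, $|\theta(X)|\le20\|X\|_1$. For $z\in\R^d$ with $|z|\le1/40$, define the state
\[
\rho_z:=\frac1d\Bigl(I+\sum_{b=1}^dz_bT_b\Bigr)\ge\frac I{2d}.
\]
Then $\theta(\rho_z)=z$ and $d\Tr\rho_z\rho_{z'}=1+\langle z,z'\rangle$. We will use the inequality $\|X\|_1^2\le d^n\Tr X^2$ for Hermitian operators on $n$ copies.

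\emph{Part \textup{(i)}.} We attach random signs to a packing, as in the classical bounds of \cite{Nem,KZ}, and use the estimate underlying privacy amplification \cite{RK}. Let $r^2=\min\{1,d/n\}/1600$. Let $\mathcal Z$ be a maximal $r/2$-separated subset of the ball of radius $r$, so that $|\mathcal Z|\ge2^d$. For independent random signs $e_z$, put $X=|\mathcal Z|^{-1}\sum_ze_z\rho_z^{\otimes n}$. Then
\[
\E\|X\|_1^2\le\frac{(1+r^2)^n}{|\mathcal Z|}\le\Bigl(\frac{e^{1/1600}}2\Bigr)^d<\frac14 .
\]
Fix signs for which $\|X\|_1<1/2$.

Let $\chi$ be a smooth function on $\R$ with $\chi(0)=1$ that vanishes on $[1/20,\infty)$, and set
\[
f(\rho):=c_sr^s\sum_{z\in\mathcal Z}e_z\,\chi\bigl(|\theta(\rho)-z|^2/r^2\bigr).
\]
The summands have disjoint supports, and the derivatives of $w\mapsto\chi(|w|^2)$ have bounds independent of the dimension. Hence $f\in\cE_{d,s}$ if $c_s$ is small enough, and $f(\rho_z)=c_sr^se_z$. If $z$ is uniform on $\mathcal Z$, a test $T$ misjudges the sign $e_z$ with probability
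\[
\tfrac12-\tfrac12\Tr[(2T-I)X]\ge\tfrac14 .
\]
It follows that $\varepsilon_n(f)\ge c_sr^s$.

\emph{Part \textup{(ii)}.} Let $f=|\theta|^2/800$ and $r^2=\min\{1/1600,\sqrt d/n\}$. Let $z,z'$ be independent and uniform on $\{\pm r/\sqrt d\}^d$. Then
\[
\bigl\|\E\rho_z^{\otimes n}-\rho_0^{\otimes n}\bigr\|_1^2\le\E(1+\langle z,z'\rangle)^n-1\le\cosh(nr^2/d)^d-1\le e^{1/2}-1<1 .
\]
Thus the average power at $\rho_z$ exceeds the power at $\rho_0$ by less than $1/2$. Since $f(\rho_0)=0$ and $f(\rho_z)=r^2/800$, the bound follows.

\emph{Part \textup{(iii)}.} Put $M=\min\{\lfloor d/2\rfloor,\lfloor\sqrt n\rfloor\}\ge2$. Use only the first $2M$ coordinates, written $z=(x,y)\in\R^M\times\R^M$. We first show that every estimator $\widehat g$ based on a separable measurement of $n'\ge n$ copies satisfies
\begin{equation}\label{eq:mse}
\sup_z\E_z\bigl(\widehat g-\langle x,y\rangle\bigr)^2\ge cM^3/n'^2 .
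\end{equation}
We use a van Trees argument \cite{GL} whose direction depends on the outcome. The bound on the trace of the information is in the spirit of \cite{GM}. We may assume that $\widehat g$ is a bounded function of the outcome $\omega$ in \eqref{eq:sep}.

Let $R^2=M^2/(3200n')$. Draw $x$ and $y$ independently with density $\varpi(x)\propto(1-|x|^2/R^2)_+^M$, so that $|z|\le1/40$. On the support of $\varpi$,
\[
-\nabla^2\log\varpi(x)\le\lambda(x)I,\qquad\lambda(x):=\frac{4M}{R^2(1-|x|^2/R^2)^2}.
\]
The variable $|x|^2/R^2$ has the $\mathrm{Beta}(M/2,M+1)$ law, which gives $\E\lambda(x)\le12M/R^2$.

The joint density of $(\omega,z)$ is
\[
P=\varpi(x)\varpi(y)\prod_{j=1}^{n'}\frac{1+\langle z,a_j\rangle}d,\qquad a_j:=\bigl(\langle v_j|T_b|v_j\rangle\bigr)_{b=1}^{2M},\qquad|a_j|\le20 .
\]
The negative Hessian of the log-likelihood is at most $H:=4\sum_ja_ja_j^T$. This matrix depends only on $\omega$, and $\Tr H\le1600n'$. Its two diagonal blocks $H_{xx}$ and $H_{yy}$ together have at most $M/2$ eigenvalues above $3200n'/M=M/R^2$. Hence there is a projection $\Pi=\Pi(\omega)$ on $\R^M$, of rank at least $M/2$, on whose range both quadratic forms are at most $M/R^2$. Put $\Lambda:=13M/R^2$.

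The density $P$ and its gradient vanish on the boundary of the support. If $w$ does not depend on $x$, integration by parts therefore gives
\[
\E\langle w,\nabla_x\log P\rangle^2=-\E\langle w,(\nabla_x^2\log P)w\rangle,
\]
and the same holds with $x$ and $y$ exchanged. Apply this to an orthonormal basis of the range of $\Pi$, and to $w=\Pi y$, for which $|w|\le R$. We obtain
\[
\E|\Pi\nabla_y\log P|^2\le M\Lambda,\qquad\E\langle\Pi y,\nabla_x\log P\rangle^2\le R^2\Lambda .
\]
Two further integrations by parts give
\[
\E\langle\Pi y,\nabla_y\log P\rangle=-\E\Tr\Pi,\qquad
\E\bigl[(\widehat g-\langle x,y\rangle)\langle\Pi y,\nabla_x\log P\rangle\bigr]=\E|\Pi y|^2 .
\]
By the Cauchy--Schwarz inequality, the first identity yields $\E|\Pi y|^2\ge M/(4\Lambda)$. The second then yields
\[
\E(\widehat g-\langle x,y\rangle)^2\ge\frac{M^2}{16\Lambda^3R^2}=\frac{c'R^4}M .
\]
This proves \eqref{eq:mse}.

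Now let $f_0(\rho):=\langle x,y\rangle/400$, where $(x,y)$ are the first $2M$ coordinates of $\theta(\rho)$. Then $f_0\in\bigcap_s\cE_{d,s}$ and $|f_0|\le1$. Suppose that $\varepsilon_n^{\rm sep}(f_0-u)<\varepsilon$ for every $u\in[-1,1]$. Perform $O(\log n)$ bisection steps on $[-1,1]$, deciding each by a majority of $O(\log n)$ independent tests. A correct decision at $u$ certifies either $f_0>u$ or $f_0<u+\varepsilon$. We thus obtain a separable estimator on $n'=O(n\log^2n)$ copies whose error is at most $\varepsilon+n^{-2}$ with probability at least $1-n^{-4}$. By \eqref{eq:mse},
\[
\varepsilon\ge\frac{cM^{3/2}}{n\log^2n}-\frac C{n^2}.
\]
For large $n$ the last term is negligible. Hence $f=f_0-u$ satisfies (iii) for some $u$.

\emph{The variance.} In each part, replace $f$ by $\frac12(f+\Tr T_0\rho/20)$. This stays in the Euclidean class and only halves the values at the states $\rho_z$. The new gradient is $T_0/40$ plus a combination of $T_1,\dots,T_d$. Since $\rho_z\ge I/(2d)$, its variance at $\rho_z$ is at least $1/3200$.
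\end{proof}

\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:local}\textup{(a)}]
Write $\cY=\{Y_j\}$ and $\epsilon=\sqrt{2\log|\cY|/N}$.

\emph{Finding an observable with a large discrepancy.} We first show that, for any numbers $c_j$, there is a POVM on $N$ copies whose outcome $\hat\jmath$ satisfies
\begin{equation}\label{eq:search}
\E\bigl[\Tr Y_{\hat\jmath}\,\rho-c_{\hat\jmath}\bigr]\ge\max_j(\Tr Y_j\rho-c_j)-\epsilon\qquad\text{for all }\rho .
\end{equation}
The difference between the two sides is affine in the POVM and continuous in $\rho$, and the POVMs form a compact convex set. By the minimax theorem \cite{Sion}, it suffices to prove \eqref{eq:search} on average over a finitely supported prior $(w_\theta,\rho_\theta)$ of faithful states, with a POVM that may depend on the prior.

Let $J(\theta)$ be a maximizing index for $\rho_\theta$, and put
\[
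\omega_t:=\sum_\theta w_\theta\rho_\theta^{\otimes t},\qquad\omega_t^j:=\sum_{J(\theta)=j}w_\theta\rho_\theta^{\otimes t},\qquad q_j:=\Tr\omega_t^j .
\]
We discard the indices with $q_j=0$. The operators
\[
G_t^j:=\int_0^\infty(\omega_t+u)^{-1}\omega_t^j(\omega_t+u)^{-1}du
\]
form a POVM, and $\Tr G_t^j\omega_t=q_j$. Choose $t$ uniformly from $\{0,\dots,N-1\}$, and measure the first $t$ copies with this POVM.

Fix $t$ and $j$, and let $E_\pm=(I\pm Y_j)/2$. Define $\omega_{t,\pm}$ and $\omega^j_{t,\pm}$ by inserting the factor $\Tr E_\pm\rho_\theta$ into the sums for $\omega_t$ and $\omega_t^j$. Set
\[
a_\pm:=\Tr\omega^j_{t,\pm},\qquad b_\pm:=\Tr G_t^j\omega_{t,\pm}.
\]
Both pairs sum to $q_j$, so the offset $c_j$ cancels. The contribution of the index $j$ to the average shortfall in \eqref{eq:search} is
\[
\ell_{t,j}:=(a_+-a_-)-(b_+-b_-).
\]

Write $D(A\|B)=\Tr A(\log A-\log B)$, and omit below a sign for which $E_\pm=0$. Monotonicity of $D$ under the measurement $\{E_\pm\}$ on the last copy gives
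\[
D(\omega^j_{t+1}\|\omega_{t+1})-D(\omega^j_t\|\omega_t)\ge\sum_\pm\Tr\omega^j_{t,\pm}\bigl(\log\omega^j_{t,\pm}-H_\pm\bigr),
\]
where $H_\pm:=\log\omega_{t,\pm}-\log\omega_t+\log\omega_t^j$. Lieb's inequality \cite{Lieb} states that, for positive definite $A,B,C$,
\[
\Tr e^{\log A-\log B+\log C}\le\int_0^\infty\Tr A(B+u)^{-1}C(B+u)^{-1}du .
\]
Hence $\Tr e^{H_\pm}\le b_\pm$. We also have $\Tr A(\log A-H)\ge\Tr A\,\log(\Tr A/\Tr e^H)$. Together with Pinsker's inequality, these facts give
\[
D(\omega^j_{t+1}\|\omega_{t+1})-D(\omega^j_t\|\omega_t)\ge\sum_\pm a_\pm\log\frac{a_\pm}{b_\pm}\ge\frac{\ell_{t,j}^2}{2q_j}.
\]
Sum over $j$ and $t$. We have $D(\omega_N^j\|\omega_N)\le0$, because $\omega_N^j\le\omega_N$, and $D(\omega_0^j\|\omega_0)=q_j\log q_j$. Therefore
\[
\sum_{t,j}\frac{\ell_{t,j}^2}{q_j}\le2\log|\cY| .
\]
The Cauchy--Schwarz inequality gives $N^{-1}\sum_{t,j}\ell_{t,j}\le\epsilon$, which proves \eqref{eq:search}.

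\emph{Updating the state.} Let $\lambda=\sqrt{2\log d/R}$. For $r=1,\dots,R$, let $\sigma^{(r)}$ be the state proportional to $\exp(\lambda\sum_{u<r}Y^{(u)})$. Obtain $Y^{(r)}\in\cY$ from \eqref{eq:search} on fresh copies, with $c_j=\Tr Y_j\sigma^{(r)}$. The Golden--Thompson inequality and Hoeffding's lemma give
\[
\lambda\sum_r\Tr Y^{(r)}\rho\le\log\Tr\exp\Bigl(\lambda\sum_rY^{(r)}\Bigr)\le\log d+\lambda\sum_r\Tr Y^{(r)}\sigma^{(r)}+\frac{R\lambda^2}2 .
\]
Thus $R^{-1}\sum_r\Tr Y^{(r)}(\rho-\sigma^{(r)})\le\lambda$. Taking expectations and using \eqref{eq:search}, we obtain
\[
\frac1R\sum_r\E\|\rho-\sigma^{(r)}\|_\cY\le\lambda+\epsilon .
\]
By convexity, the average $\sigma$ of the states $\sigma^{(r)}$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}\textup{(b)}]
Write $x_b(X)=\Tr O_bX$. For unit vectors $v$ and $e$, we have $|v\rangle\langle e|=X+iX'$ with $X,X'$ Hermitian of trace norm at most one. Hence $\sum_b|\langle e|O_b|v\rangle|^2\le2$. Summing over an orthonormal basis of vectors $e$ gives
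\[
\sum_b\Tr\rho O_b^2\le2d\qquad\text{for every state }\rho .
\]

Fix a finite net of faithful states $\rho_\theta$, and a prior $w$ on it. Put $\omega=\sum_\theta w_\theta\rho_\theta^{\otimes N}$, and let $\hat\theta$ be the outcome of the POVM $\omega^{-1/2}w_\theta\rho_\theta^{\otimes N}\omega^{-1/2}$. Its marginal law is $w$. Let
\[
\omega_b:=\sum_\theta w_\theta x_b(\rho_\theta)\rho_\theta^{\otimes N},\qquad H_b:=\frac1N\sum_jO_b^{[j]}.
\]
Then
\begin{align*}
\E\,x_b(\rho_\theta)x_b(\rho_{\hat\theta})
&=\|\omega^{-1/4}\omega_b\omega^{-1/4}\|_2^2
\ge2\Tr\omega_bH_b-\|\omega^{1/4}H_b\omega^{1/4}\|_2^2\\
&\ge2\Tr\omega_bH_b-\Tr\omega H_b^2
=\E\,x_b(\rho_\theta)^2-\frac1N\E\Var_{\rho_\theta}(O_b).
\end{align*}
Consequently $\E|x(\rho_\theta-\rho_{\hat\theta})|^2\le4d/N$. By the minimax theorem, a single POVM has risk at most $4d/N$ at every point of the net. The risk is Lipschitz in $\rho$, with a constant depending only on $N$. A sufficiently fine net therefore gives the bound $5d/N$ at all states.
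\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
For a state $S$, define the $2k$-linear form
\[
H(S)[X_1,\dots,X_{2k}]:=\bigl\langle D^kG(S_u)[X_1,\dots,X_k],\,D^kG(S_u)[X_{k+1},\dots,X_{2k}]\bigr\rangle,
\]
where $S_u=\tau+u(S-\tau)$. The derivatives of $H$ of orders $0,\dots,2k$ are bounded by $4^kB^2$. Put $\zeta_i=\xi_i-\tau$, so that $\E\zeta_i=0$ and $\|\zeta_i\|_1\le2$. The quantity to be bounded is
\[
m^{-2k}\sum_{i_1,\dots,i_{2k}}\E\,H(S)[\zeta_{i_1},\dots,\zeta_{i_{2k}}].
\]

Fix a tuple, and let $Q$ be the set of indices that occur in it exactly once. Write $q=|Q|$. We may replace $H(S)$ by the mixed difference
\[
\sum_{Q'\subset Q}(-1)^{|Q'|}H\Bigl(S-\frac1m\sum_{i\in Q'}\zeta_i\Bigr)
\]
without changing the expectation. Indeed, if $i\in Q'$, then $\xi_i$ enters the corresponding term only through one linear argument, which has mean zero.

All the points $S-m^{-1}\sum_{i\in Q}t_i\zeta_i$ with $0\le t_i\le1$ are states. The mixed difference therefore has norm at most $4^kB^2(2/m)^q$. There are at most $C_km^{q+(2k-q)/2}$ tuples with $|Q|=q$. Their total contribution is at most $C_kB^2m^{-k-q/2}$. Summing over $q$ proves the lemma.
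\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose that $S,X_1,\dots,X_{j'}$ are states of rank at most $m$ and $j'\le s-2$. Replacing them by nearest points of $\cN$ changes $Y=Y_g(S;X_1,\dots,X_{j'})$ by at most $(j'+1)B/n$ in operator norm. The assumption on $\Delta$ thus gives
\begin{equation}\label{eq:rel}
|\Tr Y\Delta|\le2\eta\|Y\|_\infty+CB/n .
\end{equation}

Fix pure states $X_1,\dots,X_j$, and put $G(\cdot):=Y_g(\,\cdot\,;X_1,\dots,X_j)$. We must bound $|\Tr G(\tau)\Delta|$. Draw $S$ and $Z$ as in \eqref{eq:sample}.

We will use the following consequence of Lemma~\ref{lem:sample}. Suppose that a map $\widetilde G:\cS_d\to\Herm_d$ has derivatives up to order $3k$ bounded by $CB$ in operator norm. They are then bounded by $CB\sqrt d$ in Hilbert--Schmidt norm. Both Taylor remainders of order $k$ between $\tau$ and $S$ are integrals of $D^k\widetilde G(\tau+uZ)[Z^k]$ against bounded weights. Since $\sqrt d\,m^{-k/2}\le1/n$ by \eqref{eq:par}, we obtain
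\begin{equation}\label{eq:rem}
\E\bigl\|\widetilde G(S)-\Tay_\tau^{k-1}\widetilde G(S)\bigr\|_\infty+\E\bigl\|\widetilde G(\tau)-\Tay_S^{k-1}\widetilde G(\tau)\bigr\|_\infty\le CB/n .
\end{equation}

First expand $G$ from $S$ to $\tau$. By \eqref{eq:rem},
\[
|\Tr G(\tau)\Delta|\le\sum_{i<k}\frac1{i!}\,\E\bigl|\Tr\bigl(D^iG(S)[(\tau-S)^i]\,\Delta\bigr)\bigr|+CB/n .
\]
Expand each factor $\tau-S$, and write each resulting $\tau$ as a convex combination of pure states. The $i$th term becomes a deterministic linear combination, with coefficients of total absolute value $2^i$, of observables
\[
\widetilde G(S):=Y_g(S;X_1,\dots,X_j,\underbrace{S,\dots,S}_{b},\psi_1,\dots,\psi_{i-b}),
\]
where the $\psi$'s are fixed pure states. All the arguments have rank at most $m$, so \eqref{eq:rel} gives
\[
\E|\Tr\widetilde G(S)\Delta|\le2\eta\,\E\|\widetilde G(S)\|_\infty+CB/n .
\]

Next expand $\widetilde G$ from $\tau$ to $S$. Its derivatives up to order $3k$ involve those of $g$ up to order $j+1+i+3k\le s$, so \eqref{eq:rem} applies. Since $\|Z\|_1\le2$,
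\[
\E\|\widetilde G(S)\|_\infty\le C\max_{0\le i'<k}\|D^{i'}\widetilde G(\tau)\|+CB/n .
\]
By the Leibniz rule, $D^{i'}\widetilde G(\tau)$ involves only derivatives of $g$ at $\tau$ of orders between $j+1$ and $j+1+i+i'\le j+2k$. Combining the last three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
A real $j$-linear form $A$ on $\Herm_d$ has a Hermitian kernel $W_A$, defined by
\[
A[X_1,\dots,X_j]=\Tr W_A(X_1\otimes\dots\otimes X_j).
\]
Splitting rank-one operators into real and imaginary parts shows that the matrix elements of $W_A$ between unit product vectors are at most $2^j\|A\|$ in modulus. Let $v$ be a unit product vector. Expand the first $j-1$ factors of $W_Av$ in a basis. Each of the $d^{j-1}$ resulting vectors in $\C^d$ has norm at most $2^j\|A\|$. Hence $\|W_Av\|^2\le4^jd^{j-1}\|A\|^2$, and
\begin{equation}\label{eq:kernel}
\Tr\rho^{\otimes j}W_A^2\le4^jd^{j-1}\|A\|^2,\qquad\|W_A\|_2^2\le4^jd^{2j-1}\|A\|^2 .
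\end{equation}

Let $Q(X_1,\dots,X_K)$ be the unique symmetric function, affine in each argument, with $Q(X,\dots,X)=q(X)$. For every $\rho$,
\begin{equation}\label{eq:blossom}
Q(X_1,\dots,X_K)=\sum_{I\subset\{1,\dots,K\}}\frac{(K-|I|)!}{K!}\,D^{|I|}q(\rho)\bigl[(X_i-\rho)_{i\in I}\bigr].
\end{equation}
Divide the copies into $K$ blocks of size $N$.

(a) On matrices of trace one, $Q(X_1,\dots,X_K)=\Tr W(X_1\otimes\dots\otimes X_K)$ for a unique Hermitian $W$, which does not depend on $\rho$. Let $U$ be the average of $W$ over the $N^K$ ways to choose one copy from each block. Let $\widehat q$ be the outcome of measuring $U$. Its mean is $q(\rho)$.

By \eqref{eq:blossom}, $W=\sum_I\frac{(K-|I|)!}{K!}W_I$. Here $W_I$ acts on the factors in $I$ as the kernel of the form
\[
(X_i)_{i\in I}\mapsto D^{|I|}q(\rho)\bigl[(X_i-\rho\Tr X_i)_{i\in I}\bigr].
\]
This form has norm at most $2^{|I|}\|D^{|I|}q(\rho)\|$, and it vanishes when any argument equals $\rho$. Terms placed on different sets of copies are therefore orthogonal for the inner product $\Tr\rho^{\otimes KN}A^*A'$. By \eqref{eq:kernel},
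\[
\Var\widehat q\le C_K\sum_{j=1}^K\frac{d^{j-1}}{N^j}\|D^jq(\rho)\|^2 .
\]
This proves (a), since $d\le N$.

(b) Measure each copy with the POVM $d\,|v\rangle\langle v|\,dv$, where $dv$ is the uniform probability measure on the unit sphere. From a block of $N$ outcomes form
\begin{equation}\label{eq:shadow}
\widehat\rho:=\frac1N\sum_{j=1}^N\bigl((d+1)|v_j\rangle\langle v_j|-I\bigr).
\end{equation}
The moments of the uniform measure give $\E\widehat\rho=\rho$ and, for traceless $Y$,
\[
\E\bigl[(d+1)\langle v|Y|v\rangle\bigr]^2=\frac{d+1}{d+2}\bigl(\Tr Y^2+2\Tr\rho Y^2\bigr)\le3\|Y\|_2^2 ;
\]
see also \cite{HKP}. Since $\Tr\widehat\rho=1$, the covariance operator of $\widehat\rho$ on $(\Herm_d,\|\cdot\|_2)$ is at most $3/N$ times the identity.

Let $\widehat q:=Q(\widehat\rho_1,\dots,\widehat\rho_K)$, with one estimate from each block. The terms of \eqref{eq:blossom} are then orthogonal. A term with $|I|=j\ge1$ has mean zero and second moment at most $(3/N)^j\|W_{D^jq(\rho)}\|_2^2$. The kernel is $\nabla q(\rho)$ for $j=1$, and we use \eqref{eq:kernel} for $j\ge2$. Since $d^2\le N$, this gives the bound on $\Var\widehat q$.

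Define $\widehat Y$ in the same way from the matrix-valued polynomial $\nabla q$. The same calculation, summed over an orthonormal basis of $\Herm_d$, gives
\[
\E\|\widehat Y-\nabla q(\rho)\|_2^2\le C_K\sum_{j=1}^{K-1}\frac{\|W_{D^{j+1}q(\rho)}\|_2^2}{N^j}\le\frac{C_KB^2d^3}N . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
The traceless Hermitian matrices form a Euclidean space of dimension $d^2-1\ge d+1$, with inner product $d^{-1}\Tr XX'$. Choose a uniformly random orthonormal system $T_0,\dots,T_d$ in it, and write $T(x)=\sum_bx_bT_b$.

For a unit vector $x$, the matrix $T(x)$ is uniform on the Hilbert--Schmidt sphere of radius $\sqrt d$ in this space. The bound on the measure of a spherical cap gives, for every unit $v\in\C^d$,
\[
\mathbb P\bigl(|\langle v|T(x)|v\rangle|>5\bigr)\le2\exp\Bigl(-\frac{25(d^2-1)}{2d}\Bigr)\le2e^{-9d}.
\]
Take a $1/2$-net of at most $5^{d+1}$ unit vectors $x$, and a $1/4$-net of at most $9^{2d}$ unit vectors $v$. Since $10\cdot405^de^{-9d}<1$, some choice of the system satisfies $|\langle v|T(x)|v\rangle|\le5$ on both nets. Passing from each net to its sphere costs a factor of $2$, so $\|T(x)\|_\infty\le20|x|$.
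\end{proof}

\end{document}
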